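\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[english]{babel}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mK}{\mathbb{K}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wA}{\mathscr{A}}
\newcommand{\hA}{\widehat{\mathscr{A}}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Polynomial realisations from one automorphism]{Polynomial realisations of Lie superalgebras from one automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barbier and Coulembier on realisations of Lie superalgebras in Weyl superalgebras. The graph of the realisation arises as the intersection of two subalgebras of a semidirect product, so no commutation relation has to be verified. The proof does not use the Poincar\'e--Birkhoff--Witt theorem, which follows from it, as do the explicit expressions in terms of Bernoulli numbers.
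\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a finite dimensional Lie superalgebra. In \cite[Theorem~3.1]{BC}, Barbier and Coulembier embedded $\fg$ in a completed Weyl superalgebra. They also showed that a $\mZ$-grading and a character of $\fg_0$ give an action of $\fg$ on $S(\fg_-)$ by polynomial differential operators, which is faithful exactly when the corresponding induced module is. For Lie algebras this goes back to Berezin \cite{Be} and Conze \cite{Co}. The proof in \cite{BC} combines the Poincar\'e--Birkhoff--Witt (PBW) theorem with three combinatorial lemmata on symmetrisation.

In \cite{Bl}, Blattner used the PBW theorem and the coproduct of $U(\fg)$ to prove the closely related realisation theorem of Guillemin and Sternberg \cite{GS}, see also \cite{Dr}. In \cite{Mo}, Molotkov obtained closed formulae for induced and coinduced modules over Lie superalgebras from the PBW theorem and products of exponentials, extending work of Kantor. For parabolic subalgebras of semisimple Lie algebras, K\v{r}i\v{z}ka and Somberg \cite{KS} derived such a formula from the Baker--Campbell--Hausdorff series. The most direct argument of this type that we know is that of Beauchard, Le Borgne and Marbach \cite[Section~2.1]{BLM}, for Lie algebras and the trivial character. It solves a linear equation over a ring of power series, and then checks the commutation relations by extracting coefficients in a PBW basis.

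In \cite{Pe}, Petracci avoided the PBW theorem for the regular representation. She computed the commutators of the proposed operators and reduced the relations to a functional equation for $t/(e^t-1)$. Three other proofs for Lie algebras are in \cite{DMSS}. In \cite{Pa}, Palmkvist treated arbitrary subalgebras of Lie superalgebras by developing a calculus of multilinear operators.

These arguments either take the representation from an object that has to be constructed first (a group, or an enveloping algebra with its PBW basis), or establish it by calculation. This note has two aims:
\begin{enumerate}
\item Proving \cite[Theorem~3.1]{BC} in full while doing neither.
\item Recovering from that proof the explicit operators of \cite[Section~3]{BC}.
\end{enumerate}

For (1) we place $\fg$ and the formal vector fields side by side in one Lie superalgebra, and apply the exponential of an inner derivation. We only need that this exponential is an automorphism and that a geometric series converges. The linear equation \eqref{eqkey} which appears is classical: versions of it are solved in \cite[Section~5]{Mo} and \cite[Section~2.1]{BLM}, the works closest to ours, and the resulting formulae are not new. Semidirect products of the kind we use are familiar from Kaloujnine--Krasner embeddings in wreath products, see \cite{CH}. Our contribution is the observation that the solutions of \eqref{eqkey} visibly form a subalgebra, so that unique solvability already proves the commutation relations. We are not aware of an earlier proof along these lines.

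Section~\ref{secprel} fixes notation. Section~\ref{secconstr} contains the entire proof of the theorem. Section~\ref{secexpl}, which that proof does not need, deals with (2).

\section{Preliminaries}\label{secprel}

The ground field $\mK$ is any field of characteristic zero. Subspaces, subalgebras and ideals are $\mZ_2$-graded, and morphisms are even. In an associative superalgebra, $[\cdot,\cdot]$ is the supercommutator.

\subsection{Lie superalgebras and induced modules}
Let $\fk$ be a subalgebra of $\fg$ and let $\lambda$ be a character of $\fk$, that is, a morphism $\fk\to\mK$. We put
\[
M_\lambda=U(\fg)\otimes_{U(\fk)}\mK_\lambda,\qquad v=1\otimes1 .
\]
We use only the defining property of $M_\lambda$: it is the universal $\fg$-module generated by an even vector $v$ with $Hv=\lambda(H)v$ for all $H\in\fk$.

If $\fg=\bigoplus_j\fg_j$ is $\mZ$-graded, we write $\fg_-=\bigoplus_{j<0}\fg_j$ and $\fg_+=\bigoplus_{j>0}\fg_j$, and take $\fk=\fg_0\oplus\fg_+$. Characters of $\fg_0$ are extended to $\fk$ by zero on $\fg_+$.

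\subsection{Weyl superalgebras}
Let $V$ be a super vector space with homogeneous basis $x_1,\dots,x_n$, and let $\partial^i$ be the superderivation of $S(V)$ with $\partial^i(x_j)=\delta_{ij}$. The Weyl superalgebra $\wA(V)\subset\End(S(V))$ is generated by the $\partial^i$ and the multiplications by the $x_i$. The supercommutative algebra $R=\widehat S(V^\ast)$ of formal power series in the $\partial^i$ is also contained in $\End(S(V))$. Together, $\wA(V)$ and $R$ generate the algebra $\hA(V)$. We denote by $\fm^d\subset R$ the ideal of series without terms of degree less than $d$, and set $\fm=\fm^1$.

Let $W\subset\hA(V)$ be the span of the operators $xf$, with $x\in V$ and $f\in R$. The relation $[\partial^i,x_j]=\delta_{ij}$ and the Leibniz rule give
\begin{equation}\label{eqW}
[R,W]\subset R,\qquad [\fm^{d+1},W]\subset\fm^d,\qquad [W,W]\subset W.
\end{equation}
So $W$ is a Lie superalgebra acting on $R$ by superderivations. It consists of the formal vector fields in the variables $\partial^i$. The map
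\begin{equation}\label{eqbar}
W\to V\otimes R,\qquad w\mapsto\overline w:=\sum_i x_i\otimes[\partial^i,w],
\end{equation}
sends $xf$ to $x\otimes f$. It is therefore bijective, with multiplication as its inverse.

\section{Construction of the realisations}\label{secconstr}

This section proves the following result, stated in \cite{BC} over the real and complex numbers.

\begin{theorem}[{\cite[Theorem~3.1]{BC}}]\label{ThmMain}
Let $\fg$ be a Lie superalgebra of finite dimension over $\mK$.
\begin{enumerate}[(i)]
\item The Lie superalgebra $\fg$ embeds in $\hA(\fg)$.
\item Each $\mZ$-grading of $\fg$ and character $\lambda$ of $\fg_0$ give a morphism of Lie superalgebras $\phi_\lambda:\fg\to\wA(\fg_-)$. It is injective precisely when the $\fg$-module $M_\lambda$ is faithful.
\end{enumerate}
\end{theorem}

To treat both parts at once, we fix any decomposition $\fg=V\oplus\fk$ into a subspace $V$ and a subalgebra $\fk$, and any character $\lambda$ of $\fk$.

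\subsection{An automorphism of a semidirect product}
As $W$ acts on $R$ by superderivations, we can form the Lie superalgebra
\[
L=W\ltimes(\fg\otimes R)\qquad\text{and its subalgebra}\qquad P=W\ltimes(\fk\otimes R).
\]
The brackets are
\[
[Y\otimes f,Y'\otimes f']=(-1)^{|f||Y'|}[Y,Y']\otimes ff',\qquad [Y\otimes f,w]=Y\otimes[f,w].
\]
Inside $L$, an element $X\in\fg$ always stands for $X\otimes1$. In particular, $\fg$ commutes with $W$. Define
\[
\mu:\fg\otimes R\to\hA(V),\qquad (x+H)\otimes f\mapsto(x+\lambda(H))f\qquad(x\in V,\ H\in\fk).
\]
Since $\lambda([\fk,\fk])=0$ and $[R,R]=0$, we have a morphism of Lie superalgebras
\begin{equation}\label{eqP}
P\to\hA(V),\qquad w+h\mapsto w+\mu(h)=\mu(\overline w+h)\qquad(w\in W,\ h\in\fk\otimes R).
\end{equation}

The element $z=\sum_i x_i\otimes\partial^i$ of $\fg\otimes R$ is even, so $a=[\,\cdot\,,z]$ is an even derivation of $L$. Explicitly, by \eqref{eqbar} and the brackets above,
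\begin{equation}\label{eqa}
a(w)=-\overline w,\qquad a(Y\otimes f)=\sum_i[Y,x_i]\otimes\partial^if .
\end{equation}
Thus $a^{d+1}L\subset\fg\otimes\fm^d$, and every power series in $a$ converges $\fm$-adically. By \eqref{eqW} we have $[L,\fg\otimes\fm^{d+1}]\subset\fg\otimes\fm^d$, so we may sum the Leibniz identities
\[
\frac{a^d}{d!}[u,u']=\sum_{i+j=d}\Big[\frac{a^i}{i!}u,\frac{a^j}{j!}u'\Big]\qquad(u,u'\in L)
\]
over $d$. Hence $e^a$ is an automorphism of $L$, with inverse $e^{-a}$.

Finally, let $p$ and $q=1-p$ be the projections of $\fg\otimes R$ onto $V\otimes R$ and $\fk\otimes R$. On $\fg\otimes R$ we set
\[
F=\frac{e^a-1}{a}=\sum_{d\ge0}\frac{a^d}{(d+1)!},\qquad T=Fp+q .
\]
The operator $1-T=(1-F)p$ maps $\fg\otimes\fm^d$ into $\fg\otimes\fm^{d+1}$. So $T$ is invertible, with $T^{-1}=\sum_{j\ge0}(1-T)^j$.

\subsection{The realisation attached to a subalgebra}

\begin{theorem}\label{ThmSub}
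The map
\[
\phi_\lambda:\fg\to\hA(V),\qquad \phi_\lambda(X)=\mu\big(T^{-1}e^aX\big),
\]
is a morphism of Lie superalgebras. Its kernel and the annihilator of $M_\lambda$ in $\fg$ are both equal to the largest ideal of $\fg$ contained in $\ker\lambda\subset\fk$.
\end{theorem}

Before proving this, we deduce Theorem~\ref{ThmMain}. Part (i) is the case $\fk=0$. For part (ii), take $V=\fg_-$. By \eqref{eqa}, the operator $a$ maps $\fg_j\otimes S(V^\ast)$ into $\bigoplus_{l<j}\fg_l\otimes S(V^\ast)$. So does $1-T$, because $p$ preserves the grading. Only finitely many $\fg_j$ are non-zero, so the series for $e^a$ and $T^{-1}$ terminate. Hence $T^{-1}e^aX\in\fg\otimes S(V^\ast)$ and $\phi_\lambda(X)\in\wA(\fg_-)$. The criterion for injectivity follows from the statement about the kernel.

\begin{proof}[Proof of Theorem~\ref{ThmSub}]
Let $X\in\fg$ and $w\in W$. By \eqref{eqa},
\[
e^a(X+w)=w+\big(e^aX-F\overline w\big).
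\]
So, for $h\in\fk\otimes R$,
\begin{equation}\label{eqkey}
e^a(X+w)=w+h\quad\Longleftrightarrow\quad e^aX=T(\overline w+h).
\end{equation}
As $T$ and the map \eqref{eqbar} are bijective, each $X$ admits exactly one solution $(w,h)$. In other words, the projection $\fg\oplus W\to\fg$ restricts to a bijection on the subalgebra
\[
Q=(\fg\oplus W)\cap e^{-a}(P)
\]
of $L$. This projection is a morphism, since $[\fg,W]=0$. We obtain a chain of morphisms
\[
\fg\;\xrightarrow{\ \sim\ }\;Q\;\xrightarrow{\ e^a\ }\;P\;\longrightarrow\;\hA(V),
\]
the last one being \eqref{eqP}. Their composite sends $X$ to $\mu(\overline w+h)=\phi_\lambda(X)$. This proves the first claim.

Next, $T^{-1}e^aX\equiv X$ modulo $\fg\otimes\fm$, and $\fm$ kills $1\in S(V)$. Therefore
\begin{equation}\label{eqone}
\phi_\lambda(x+H)\,1=x+\lambda(H)\qquad(x\in V,\ H\in\fk).
\end{equation}
In particular there is a morphism of $\fg$-modules $\rho:M_\lambda\to S(V)$ with $\rho(v)=1$. If $X$ annihilates either $S(V)$ or $M_\lambda$, then $\phi_\lambda(X)1=\rho(Xv)$ vanishes, and \eqref{eqone} gives $X\in\ker\lambda$. So both annihilators are ideals contained in $\ker\lambda$.

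Conversely, let $I\subset\ker\lambda$ be an ideal of $\fg$. For $X\in I$ we have $e^aX\in I\otimes R$. On this space $T$ is the identity and $\mu$ is zero, so $\phi_\lambda(X)=0$. The vectors of $M_\lambda$ killed by $I$ form a submodule containing $v$, so $I$ annihilates $M_\lambda$ as well.
\end{proof}

\section{The explicit form of the realisations}\label{secexpl}

The operators in \cite{BC} are defined by transporting the action on $M_\lambda$ to $S(V)$ through symmetrisation. We show that they coincide with ours, and then expand them.

\subsection{The general case}
For homogeneous $y_1,\dots,y_d\in V$, the symmetrisation $\sigma:S(V)\to U(\fg)$ is given by
\[
\sigma(y_1\cdots y_d)=\frac1{d!}\sum_{\tau\in S_d}\pm\, y_{\tau(1)}\cdots y_{\tau(d)},
\]
where $\pm$ is the sign of the permutation induced on the odd factors. Grouping the terms by their first factor gives
\begin{equation}\label{eqsigma}
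\sigma(Y)=\frac1d\sum_i x_i\,\sigma(\partial^iY)\qquad\text{for }Y\in S^d(V),\ d\ge1 .
\end{equation}

\begin{proposition}\label{PropPBW}
Let $\fg$ act on $S(V)$ through $\phi_\lambda$. Then $Y\mapsto\sigma(Y)v$ is an isomorphism of $\fg$-modules $S(V)\to M_\lambda$.
\end{proposition}

For $\fk=0$ this contains the PBW theorem. The idea of deriving that theorem from this representation is found in \cite{Pe}.

\begin{proof}
We have $az=[z,z]=0$ and $pz=z$, so $T^{-1}e^az=z$. On $\fg\otimes R$ the maps $a$, $p$ and $\mu$ are right $R$-linear. Hence
\[
\sum_i\phi_\lambda(x_i)\,\partial^i=\mu(T^{-1}e^az)=\sum_i x_i\partial^i,
\]
which acts on $S^d(V)$ as multiplication by $d$. Starting from $\rho(v)=1$, equation \eqref{eqsigma} and induction on $d$ now give
\[
\rho(\sigma(Y)v)=\frac1d\sum_i\phi_\lambda(x_i)\,\partial^iY=Y\qquad\text{for }Y\in S^d(V).
\]

It remains to see that $\sigma(S(V))v=M_\lambda$, for then our map is inverse to the module morphism $\rho$. Let $M^d$ be spanned by the vectors $y_1\cdots y_jv$ with $j\le d$ and homogeneous $y_l\in V\cup\fk$. Modulo $M^{d-1}$, the vector $y_1\cdots y_dv$ is supersymmetric in the $y_l$. If some factor is in $\fk$, moving it next to $v$ shows that the vector lies in $M^{d-1}$. Otherwise the vector is congruent to $\sigma(y_1\cdots y_d)v$. Induction on $d$ finishes the proof.
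\end{proof}

Let $K=(k_1,\dots,k_n)$ run over the multi-indices with $k_i\le1$ whenever $x_i$ is odd. Put $|K|=\sum_i k_i$, $K!=\prod_i k_i!$ and $\partial^K=(\partial^1)^{k_1}\cdots(\partial^n)^{k_n}$. As in \cite{BC}, let $s^K\in\End(\fg)$ be the symmetrisation of the word $r_1^{k_1}\cdots r_n^{k_n}$, where $r_i=[\,\cdot\,,x_i]$ has the parity of $x_i$. Iterating \eqref{eqa} yields
\begin{equation}\label{eqpowers}
\begin{split}
\frac{a^d}{d!}(X\otimes f)&=\frac1{d!}\sum_{i_1,\dots,i_d}r_{i_1}\cdots r_{i_d}X\otimes\partial^{i_1}\cdots\partial^{i_d}f\\
&=\sum_{|K|=d}\frac1{K!}\,s^K(X)\otimes\partial^Kf .
\end{split}
\end{equation}
Indeed, a word with multiplicities $K$ occurs $K!$ times in $d!\,s^K$, each time with the sign that reorders $\partial^{i_1}\cdots\partial^{i_d}$ into $\partial^K$. We define the Bernoulli numbers by $t/(e^t-1)=\sum_dB_dt^d/d!$.

\begin{corollary}\label{CorExpl}
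Set $c=1-F^{-1}=-\sum_{d\ge1}B_da^d/d!$.
\begin{enumerate}[(i)]
\item If $V$ is a subalgebra and $X\in V$, then
\[
\phi_\lambda(X)=\sum_K\frac{(-1)^{|K|}B_{|K|}}{K!}\,s^K(X)\,\partial^K .
\]
\item If $X\in\fk$, then
\[
\phi_\lambda(X)=\lambda(X)+\sum_{j\ge0}\mu\big((cq)^jaX\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the space $V\otimes R$ is stable under $a$, and $T=F$ on it. So
\[
T^{-1}e^aX=F^{-1}e^aX=\frac{-a}{e^{-a}-1}X,
\]
and we apply \eqref{eqpowers}. In (ii), we have $TX=X$ and $e^aX=X+FaX$. Also $F^{-1}T=p+F^{-1}q=1-cq$. Hence $T^{-1}e^aX=X+(1-cq)^{-1}aX$.
\end{proof}

For $V=\fg$, Proposition~\ref{PropPBW} and Corollary~\ref{CorExpl}(i) give the super version of Berezin's formula, \cite[Theorem~3.2]{BC}.

\subsection{The graded case}
For $V=\fg_-$ we obtain the three formulae of \cite[Theorem~3.4]{BC}. The one for $X\in\fg_-$ is Corollary~\ref{CorExpl}(i). For $X\in\fg_0$ we have $qaX=0$, so
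\begin{equation}\label{eqzero}
\phi_\lambda(X)=\lambda(X)+\sum_i[X,x_i]\,\partial^i .
\end{equation}
For $X\in\fg_+$ we have $\lambda(X)=0$, and \eqref{eqpowers} gives
\[
(cq)^jaX=\sum_i\sum_{K_1,\dots,K_j\ne0}Z_{i,K_1,\dots,K_j}\otimes\partial^{K_j}\cdots\partial^{K_1}\partial^i,
\]
where
\[
Z_i=[X,x_i],\qquad Z_{i,K_1,\dots,K_j}=-\frac{B_{|K_j|}}{K_j!}\,s^{K_j}\big(qZ_{i,K_1,\dots,K_{j-1}}\big).
\]
The components of $Z_{i,K_1,\dots,K_j}$ in $\fg_-$ and $\fk$ are the elements called $W_{i,K_1,\dots,K_j}(X)$ and $H_{i,K_1,\dots,K_j}(X)$ in \cite{BC}, where $-B_d$ is written as $(-1)^dC_d$. So Corollary~\ref{CorExpl}(ii) is the remaining formula.

\begin{remark}
Suppose that $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$. Then $\fg_{-1}$ acts by multiplication and $\fg_0$ acts by \eqref{eqzero}. For $X\in\fg_1$ we have $cqaX=\frac12a^2X\in\fg_{-1}\otimes R$, whence
\[
\phi_\lambda(X)=\sum_i\lambda([X,x_i])\,\partial^i+\frac12\sum_{i,j}[[X,x_i],x_j]\,\partial^j\partial^i .
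\]
Up to sign, this is the expression that defines the Bessel operators in \cite[Section~4]{BC}.
\end{remark}

\end{document}
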